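\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}
\title{A short proof that the covering groups of $M_{22}$ are regular Galois groups over $\mathbb{Q}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof, without machine computation, of K\"onig's theorem that $12.M_{22}$ and both groups $2.\Aut(M_{22})$ are regular Galois groups over $\qq$. It shows that Malle's classical $M_{22}$-extension lifts to $12.M_{22}$ with no change of base field.
\end{abstract}
\maketitle

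\section{Introduction and main result}
With the recent realization of $M_{23}$ in \cite{M23}, all five Mathieu groups are known to be regular Galois groups over $\qq$. Among their covering groups, those of $M_{22}$ resisted for a long time. Malle \cite{Malle} gave explicit realizations of $M_{22}$ and $\Aut(M_{22})$ in 1988, and Feit \cite{Feit} realized $3.M_{22}$. But the Schur multiplier of $M_{22}$ is cyclic of order $12$, and the covers of even degree were obtained only in 2020, by K\"onig \cite{Koenig}. Our purpose is to give a simpler proof of his result.

\begin{thm}[K\"onig]
\label{thm:main}
Let $\Gamma$ be the full covering group $12.M_{22}$ of $M_{22}$, or either of the full covering groups $2.\Aut(M_{22})$ of $\Aut(M_{22})$. Then $\qq(t)$ has a $\qq$-regular Galois extension with group $\Gamma$.
\end{thm}

Theorem \ref{thm:precise} below is a more precise statement.

The proof in \cite{Koenig} is the only earlier one known to us. It constructs a new polynomial of degree $22$ and certifies its Galois group by a point count. It then uses computed discriminants and a Newton polygon to find fibers that lift to $4.M_{22}$. Finally, it combines embedding criteria of V\"olklein, Mestre and Feit, with two further base changes on the way to $12.M_{22}$.

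We work instead with Malle's $M_{22}$-extension, using only the ramification type of the $\Aut(M_{22})$-extension from which it arises. The obstruction to lifting it to $12.M_{22}$ is a \emph{constant} class $c\in H^2(\qq,\zz/12)$. It can therefore be evaluated at any point of the line, branch points included. One point shows that $c$ vanishes modulo $2$, a second that it vanishes over $\qq(\sqrt{-11})$, and a third that it vanishes over $\qq_p$ for all $p\ge 13$. Since $-11$ is a square modulo $5$, these facts force $c=0$. No polynomial is needed, and none of the three embedding criteria.

Several ingredients come from earlier work. From \cite{Koenig} we take the idea of using the point above a branch point of class $2B$, together with the splitting of $2.M_{22}$ over $\AGL_3(2)$. That splitting was checked there with Magma and is proved here by hand. Showing that an obstruction is constant and then evaluating it is the method used by Mestre and Serre for the double covers of the alternating groups (\cite{Mestre90}, \cite[Chapter 9]{Topics}); related criteria are in \cite{Voe} and \cite{MS}. Our last step, which kills a quaternion class by a substitution, is an elementary case of the method of \cite{Mestre94}.

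\section{Prerequisites}
\subsection{The group $M_{22}$ and its double cover}
Write $M=M_{22}$ and $A=\Aut(M_{22})$. The group $A$ has trivial center and order $2^8\cdot3^2\cdot5\cdot7\cdot11$, and $M$ is its only subgroup of index $2$. We use the following facts from the ATLAS \cite{Atlas}, and its names for conjugacy classes.
\begin{itemize}
\item[(G1)] All involutions of $M$ are conjugate.
\item[(G2)] The normalizer in $M$ of a subgroup of order $11$ has order $55$.
\item[(G3)] The classes $2B$ and $4C$ of $A$ lie outside $M$, and $C_M(\sigma)\cong\AGL_3(2)$ for $\sigma\in 2B$.
\end{itemize}
All groups act trivially on the coefficients $\zz/n$.

\begin{lemma}
\label{lem:split}
Let $U\le M$ be isomorphic to $\AGL_3(2)$. Then every $\xi\in H^2(M,\zz/2)$ restricts to zero on $U$.
\end{lemma}
\begin{proof}
Let $E\to M$ be the central extension with class $\xi$. On the translation subgroup $\ff_2^3$ of $U$, sending an element to the square of a preimage defines a quadratic form with values in $\zz/2$. A quadratic form in three variables over $\ff_2$ has a non-trivial zero. So some involution of $M$ has both preimages of order $2$, and by (G1) every involution does. Consequently:
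\begin{itemize}
\item[$(*)$] The preimage in $E$ of an elementary abelian $2$-subgroup of $M$ is elementary abelian.
\end{itemize}

It suffices to show that $E$ splits over a Sylow $2$-subgroup $S$ of $U$. Under the usual embedding $\AGL_3(2)\le\GL_4(2)$, we may take for $S$ the upper unitriangular group. In terms of $2\times2$ blocks, $S=B\rtimes V$, where $V\cong(\zz/2)^2$ is the block diagonal subgroup and $B\cong(\zz/2)^4$ consists of the matrices $\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)$. The four elements of $B$ with
\[
X=\begin{pmatrix}u&uv\\1&v\end{pmatrix},\qquad u,v\in\ff_2,
\]
form a basis of $B$ and a single orbit under conjugation by $V$. Let $\tilde b\in E$ be a preimage of one of them. By $(*)$, some subgroup $\tilde V\le E$ maps isomorphically onto $V$. Again by $(*)$, the four $\tilde V$-conjugates of $\tilde b$ are commuting involutions, so the group $\tilde B$ they generate maps isomorphically onto $B$. As $\tilde V$ normalizes $\tilde B$, the group $\tilde B\tilde V$ maps isomorphically onto $S$.
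\end{proof}

\subsection{Specializations of regular extensions}
Let $N/\qq(x)$ be a finite Galois extension with group $G$. It is \emph{$\qq$-regular} if $N\cap\overline{\qq}=\qq$. Its \emph{ramification type} lists the conjugacy classes of the inertia generators at the branch points. Places of $\qq(x)$ are always trivial on $\qq$, and those other than $x\mapsto\infty$ are called finite. For $x_0\in\qq$, the \emph{specialization} $N_{x_0}$ is the residue field of $N$ at a place above $x\mapsto x_0$.

We need the standard good reduction theorem in the following form; see \cite[Props.\ 2.3 and 4.2]{Beckmann} or \cite[Section 2.2]{Legrand}.

\begin{prop}[Grothendieck, Beckmann]
\label{prop:good}
Let $N/\qq(x)$ be $\qq$-regular with group $G$ of trivial center and with branch points $x_1,\dots,x_r\in\mathbb{P}^1(\qq)$. Let $x_0\in\qq$. If the prime $p$ does not divide $|G|$, and $x_0,x_1,\dots,x_r$ have pairwise distinct reductions in $\mathbb{P}^1(\ff_p)$, then $N_{x_0}/\qq$ is unramified at $p$.
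\end{prop}

\subsection{Central embedding problems}
For a field $K$ of characteristic $0$, let $G_K$ be its absolute Galois group, and put $H^i(K,-)=H^i(G_K,-)$. The image of a class $c$ over an extension field $K'$ is written $c_{K'}$. We identify $H^1(K,\zz/2)$ with $K^\times/K^{\times2}$ and $H^2(K,\zz/2)$ with the $2$-torsion of the Brauer group. The cup product of $a,b\in K^\times$ is then the quaternion class $(a,b)$.

Let $\Gamma\to G$ be a central extension of a finite group $G$, with kernel $C=\zz/n$ and class $\xi\in H^2(G,C)$. A continuous homomorphism $\varphi\colon G_K\to G$ lifts to $\Gamma$ if and only if the \emph{obstruction} $\varphi^*\xi\in H^2(K,C)$ is zero. The extension is a \emph{stem extension} if $C\le[\Gamma,\Gamma]$, as is the case for covering groups by definition.

For the rest of this section, $N/\qq(x)$ is a Galois extension with group $G$, and $\varphi\colon G_{\qq(x)}\to G$ is the corresponding epimorphism.

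\begin{lemma}
\label{lem:stem}
If $N/\qq(x)$ is $\qq$-regular, $\Gamma\to G$ is a stem extension and $\varphi^*\xi=0$, then $N/\qq(x)$ embeds into a $\qq$-regular extension with group $\Gamma$.
\end{lemma}
\begin{proof}
Let $\psi$ be a lift of $\varphi$, and put $H=\psi(G_{\overline{\qq}(x)})$. We must show that $H=\Gamma$. By regularity $H$ maps onto $G$, so $\Gamma=HC$. Since $C$ is central, $C\le[\Gamma,\Gamma]=[H,H]\le H$.
\end{proof}

Let $P$ be a place of $\qq(x)$, with residue field $\kappa$ and completion $F\cong\kappa((\pi))$. There is an exact sequence
\begin{equation}
\label{eq:residue}
0\longrightarrow H^2(\kappa,C)\longrightarrow H^2(F,C)\stackrel{\partial}{\longrightarrow}H^1(\kappa,\operatorname{Hom}(\mu_n,C)).
\end{equation}
The \emph{residue} at $P$ of a class $\omega\in H^2(\qq(x),C)$ is $\partial(\omega_F)$. Taking $P$ rational shows that $H^2(\qq,C)\to H^2(\qq(x),C)$ is injective. The classes in its image are called \emph{constant}. For \eqref{eq:residue} and the next statement, see \cite[Chapter II, Appendix, \S\S2--4]{GC}.

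\begin{prop}[Faddeev]
\label{prop:faddeev}
A class in $H^2(\qq(x),C)$ whose residues at all finite places vanish is constant.
\end{prop}

\begin{lemma}
\label{lem:local}
Let $I\trianglelefteq D\le G$ be the inertia and decomposition groups of a place of $N$ above $P$.
\begin{itemize}
\item[a)] If $|I|$ is prime to $n$, then $\varphi^*\xi$ has residue zero at $P$.
\item[b)] If $\varphi^*\xi$ is the constant $c\in H^2(\qq,C)$ and $\xi|_D=0$, then $c_\kappa=0$.
\item[c)] If $\varphi^*\xi$ is the constant $c$ and $P$ is an unramified rational place $x\mapsto x_0$, then $c=\varphi_{x_0}^*\xi$, where $\varphi_{x_0}\colon G_\qq\to D\le G$ corresponds to $N_{x_0}/\qq$.
\end{itemize}
\end{lemma}
\begin{proof}
The class $(\varphi^*\xi)_F$ is the pullback of $\xi|_D$ along $G_F\to D$. In a) we have $H^i(I,C)=0$ for all $i>0$, so $\xi|_D$ is inflated from $D/I$. Since $G_F\to D/I$ factors through $G_\kappa$, the class $(\varphi^*\xi)_F$ comes from $H^2(\kappa,C)$, and its residue is zero. In b) and c), the asserted equality holds in $H^2(F,C)$, and hence in $H^2(\kappa,C)$ by the injectivity in \eqref{eq:residue}.
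\end{proof}

\section{Regular realizations of the covering groups}
\subsection{Malle's three point realization}
The triple $(2B,4C,11A)$ of classes of $A$ is rationally rigid, and there is a $\qq$-regular Galois extension $L/\qq(t)$ with group $A$ and this ramification type (\cite{Malle}; see also \cite[Chapter II, Section 9]{MM}). Everything we need about it follows from this statement.

\begin{lemma}
\label{lem:cover}
The parameter $t$ can be chosen so that the following hold.
\begin{itemize}
\item[a)] The branch points of classes $2B$, $4C$, $11A$ are $0$, $\infty$, $-11$ respectively, and $L^M=\qq(s)$ with $s^2=t$.
\item[b)] The only finite place of $\qq(s)$ ramified in $L$ is the zero of $s^2+11$. Its inertia group has order $11$, and its decomposition group has order dividing $55$.
\item[c)] The decomposition group of $L/\qq(s)$ at $s\mapsto0$ lies in a subgroup of $M$ isomorphic to $\AGL_3(2)$.
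\end{itemize}
\end{lemma}
\begin{proof}
The branch points have distinct ramification indices, so they are rational. Move the first two to $0$ and $\infty$. By (G3), the quadratic extension $L^M/\qq(t)$ is ramified exactly at these two points. After scaling $t$, we therefore have $L^M=\qq(s)$ with $s^2=t$.

The inertia and decomposition groups of $L/\qq(s)$ are the intersections with $M$ of those of $L/\qq(t)$. At $t\mapsto0$ the latter are $\langle\sigma\rangle$, with $\sigma\in2B$, and a subgroup of $C_A(\sigma)$. So $s\mapsto0$ is unramified in $L$, and (G3) gives c).

Let $b\in\qq^\times$ be the third branch point. A place of $\qq(s)$ above it has residue field $\kappa=\qq(\sqrt b)$. Its inertia group has order $11$, so its decomposition group has order dividing $55$ by (G2). The residue field of $L$ there is thus of degree $1$ or $5$ over $\kappa$. This field contains the eleventh roots of unity, because the inertia group embeds in its multiplicative group, and so it contains $\sqrt{-11}$. As the degree is odd, $\sqrt{-11}\in\kappa$. Hence $b\in-11\cdot\qq^{\times2}$, and after scaling $s$ (and $t=s^2$ with it) we have $b=-11$. This proves a) and b).
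\end{proof}

\subsection{Vanishing of the obstruction}
The following observation takes us from kernel $\zz/2$ to kernel $\zz/4$. It imposes no local condition at $2$, at $\infty$, or at the primes $p\equiv3\pmod4$.

\begin{lemma}
\label{lem:four}
Let $c\in H^2(\qq,\zz/4)$. Assume that $c$ maps to zero in $H^2(\qq,\zz/2)$ under reduction modulo $2$, and that $c_{\qq_p}=0$ for all primes $p\equiv1\pmod4$. Then $c=0$.
\end{lemma}
\begin{proof}
For every field $K\supseteq\qq$, the sequence $0\to\zz/2\to\zz/4\to\zz/2\to0$ gives an exact sequence
\[
K^\times/K^{\times2}\stackrel{\delta}{\longrightarrow}H^2(K,\zz/2)\stackrel{\iota}{\longrightarrow}H^2(K,\zz/4)\longrightarrow H^2(K,\zz/2),
\]
where $\delta(a)=(a,a)=(-1,a)$. Thus $c=\iota(\alpha)$ for some $\alpha\in H^2(\qq,\zz/2)$.

If $p\equiv1\pmod4$, then $-1$ is a square in $\qq_p$. So $\iota$ is injective over $\qq_p$, and $\alpha_{\qq_p}=0$. At every other place $v$ of $\qq$, including $2$ and $\infty$, the extension $\qq_v(\sqrt{-1})/\qq_v$ is quadratic, and hence splits every Brauer class of order $2$. By the Albert--Brauer--Hasse--Noether theorem, $\qq(\sqrt{-1})$ splits $\alpha$. Therefore $\alpha=(-1,a)=\delta(a)$ for some $a\in\qq^\times$, and $c=\iota(\delta(a))=0$.
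\end{proof}

\begin{thm}
\label{thm:vanish}
Let $\varphi\colon G_{\qq(s)}\to M$ correspond to $L/\qq(s)$, and let $n$ divide $12$. Then $\varphi^*\xi=0$ for every $\xi\in H^2(M,\zz/n)$.
\end{thm}
\begin{proof}
By the Chinese remainder theorem we may assume $n\in\{2,3,4\}$. The inertia groups at the finite places of $\qq(s)$ have order $1$ or $11$. By Lemma \ref{lem:local}a) and Proposition \ref{prop:faddeev}, the class $\varphi^*\xi$ is therefore a constant $c\in H^2(\qq,\zz/n)$. The decomposition group at the zero of $s^2+11$ has order prime to $n$, so $\xi$ restricts to zero on it. Lemma \ref{lem:local}b) gives
\begin{equation}
\label{eq:eleven}
c_{\qq(\sqrt{-11})}=0.
\end{equation}

\emph{The case $n=2$.} By Lemmas \ref{lem:cover}c) and \ref{lem:split}, $\xi$ restricts to zero on the decomposition group at the rational place $s\mapsto0$. So $c=0$ by Lemma \ref{lem:local}b).

\emph{The case $n=3$.} Applying corestriction to \eqref{eq:eleven} gives $2c=0$, so $c=0$.

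\emph{The case $n=4$.} By the case $n=2$, applied to the reduction of $\xi$, the class $c$ maps to zero in $H^2(\qq,\zz/2)$. By Lemma \ref{lem:four}, it is enough to show that $c_{\qq_p}=0$ for $p=5$ and for all $p\ge13$.

Since $-11\equiv2^2\pmod5$, the field $\qq(\sqrt{-11})$ embeds in $\qq_5$. So $c_{\qq_5}=0$ by \eqref{eq:eleven}.

Let $p\ge13$. Then $p\nmid|A|$, and $1,0,\infty,-11$ are distinct modulo $p$. By Proposition \ref{prop:good}, the specialization of $L/\qq(t)$ at $t\mapsto1$ is unramified at $p$. This field is also the specialization of $L/\qq(s)$ at $s\mapsto1$. The restriction of $\varphi_1\colon G_\qq\to M$ to $G_{\qq_p}$ thus factors through $\hat{\zz}$, and $H^2(\hat{\zz},\zz/4)=0$. As $c=\varphi_1^*\xi$ by Lemma \ref{lem:local}c), we get $c_{\qq_p}=0$.
\end{proof}

\subsection{Proof of the main result}
Theorem \ref{thm:main} is contained in the following statement.

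\begin{thm}
\label{thm:precise}
Let $L$, $t$ and $s$ be as in Lemma \ref{lem:cover}.
\begin{itemize}
\item[a)] The extension $L/\qq(s)$ embeds into a $\qq$-regular Galois extension of $\qq(s)$ with group $12.M_{22}$.
\item[b)] Let $\Gamma$ be any stem extension of $\Aut(M_{22})$ with kernel of order $2$. Then there is $a\in\qq^\times$ such that, for $w=\sqrt{t+a}$, the extension $L(w)/\qq(w)$ has group $\Aut(M_{22})$ and embeds into a $\qq$-regular Galois extension of $\qq(w)$ with group $\Gamma$.
\end{itemize}
\end{thm}
\begin{proof}
Part a) follows from Theorem \ref{thm:vanish} with $n=12$ and Lemma \ref{lem:stem}.

For b), let $\beta\in H^2(\qq(t),\zz/2)$ be the obstruction to lifting $G_{\qq(t)}\to A$ to $\Gamma$. By Lemma \ref{lem:local}a), its residues vanish at all finite places other than $t\mapsto0$. Let $a\in\qq^\times$ represent its residue at $t\mapsto0$. The class $(a,t)$ has the same residues as $\beta$ at all finite places, so $\beta-(a,t)$ is constant by Proposition \ref{prop:faddeev}. Over $\qq(s)$, the class $\beta$ vanishes by Theorem \ref{thm:vanish} with $n=2$, and $(a,t)=(a,s^2)$ vanishes too. Since $H^2(\qq,\zz/2)$ injects into $H^2(\qq(s),\zz/2)$, the constant is zero. Thus $\beta=(a,t)$, and
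\[
\beta_{\qq(w)}=(a,w^2-a)=0,
\]
because $w^2-a$ is a value of the norm form $X^2-aY^2$ over $\qq(w)$.

The only quadratic subextension of $L\overline{\qq}/\overline{\qq}(t)$ is $\overline{\qq}(\sqrt t)$. It differs from $\overline{\qq}(\sqrt{t+a})$, since $a\ne0$. Hence $L(w)/\qq(w)$ is $\qq$-regular with group $A$, and Lemma \ref{lem:stem} completes the proof.
\end{proof}

\begin{remark}
The closing remark of \cite{Koenig} raises the possibility that wild ramification at $2$ prevents every fiber of Malle's $M_{22}$-extension from lifting to $4.M_{22}$. In fact no fiber is obstructed. By Theorem \ref{thm:vanish} and Lemma \ref{lem:local}c), the homomorphism $\varphi_{s_0}\colon G_\qq\to M_{22}$ lifts to $12.M_{22}$ for every $s_0\in\qq$.
\end{remark}

\end{document}
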